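\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathrm O}
\newcommand{\Aut}{\mathrm{Aut}}

\title[The arithmetic mirror symmetry conjecture]{Weyl vectors and the arithmetic mirror symmetry conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The arithmetic mirror symmetry conjecture of Gritsenko and Nikulin \cite{GN98a} predicts that the reflective hyperbolic lattices are precisely those that occur at the cusps of reflective modular forms on $\OO(n,2)$. One implication was proved by Looijenga \cite{Loo03}. We show that the other is false, with counterexamples of every rank from $3$ to $10$ and of ranks $14$, $15$ and $16$. One of them, attached to the Bianchi group of discriminant $-19$, remains a counterexample when lattices are considered only up to commensurability. The obstruction is the absence of a Weyl vector. Using integrals of Green's functions over mirrors, we also prove that for a large class of lattices there is no other obstruction.
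\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Phi_{12}$ be Borcherds' modular form of weight $12$ for the even unimodular lattice of signature $(26,2)$ \cite{Bor95}. Its zeros are the mirrors of the reflections of this lattice, and its expansion at the cusp is governed by Conway's reflection group in signature $(25,1)$ \cite{Con83}. Igusa's cusp form of weight $35$ is tied in the same way to the reflection group $\mathrm{PGL}_2(\Z)$. In 1996 Gritsenko and Nikulin proposed that these are instances of a general correspondence.

A lattice $S$ of signature $(q,1)$ with $q\geq2$ is called \emph{hyperbolic}. Let $P$ be a chamber of its reflection group and $\Aut(P)$ the stabilizer of $P$ in $\OO(S)$. Then $S$ is \emph{reflective of elliptic type} if $\Aut(P)$ is finite, and \emph{reflective of parabolic type} if $\Aut(P)$ is infinite and fixes a nonzero isotropic vector. A nonconstant holomorphic modular form on a lattice $T$ of signature $(q+1,2)$, for any finite-index subgroup of $\OO^+(T)$, is \emph{reflective} if it vanishes only on mirrors of $T$. We say that $S$ \emph{occurs at a cusp} if $S\simeq (T\cap z^\perp)/\Z z$, where $z\in T$ is primitive and isotropic and some reflective form on $T$ vanishes on a mirror $\lambda^\perp$ with $(\lambda,z)=0$.

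The arithmetic mirror symmetry conjecture \cite[Conjecture 2.2.4]{GN98a}, restated in \cite[Conjecture 5.4.1]{Bar03} and \cite[Conjecture 5.1]{Wan23}, makes two assertions about lattices.
\begin{enumerate}[(i)]
\item A hyperbolic lattice that occurs at a cusp is reflective.
\item Every reflective lattice of elliptic or parabolic type occurs at a cusp.
\end{enumerate}
Part (i) is a theorem of Looijenga \cite{Loo03}. Part (ii) is supported by the many examples of Gritsenko and Nikulin \cite{GN98b,GN02} and Borcherds \cite{Bor00}, and by conditional results of Barnard \cite{Bar03}. More recently, Wang \cite{Wan23} determined the signatures in which reflective forms exist, and his answer matches Esselmann's \cite{Ess96} for hyperbolic lattices. The purpose of this paper is to disprove (ii) and to identify the missing hypothesis.

\bigskip

\noindent\emph{The discriminant $-19$.}
Our strongest counterexample comes from a classical group. Let $U$ be the hyperbolic plane, and put
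\[
L_0:=(\Z^2,\ x^2+xy+5y^2),\qquad S_1:=U\oplus L_0 .
\]
The group $\OO^+(S_1)$ is the extended Bianchi group of $\Q(\sqrt{-19})$. Hence $S_1$ is reflective of elliptic type; see \cite[Theorem 2.2]{BM13}.

\begin{theorem}\label{thm:19}
No lattice $T$ for which $T\otimes\Q$ is similar to $(U\oplus S_1)\otimes\Q$ has a reflective modular form. In particular $S_1$ does not occur at a cusp, and part (ii) of the arithmetic mirror symmetry conjecture is false.
\end{theorem}

\begin{remark}
The theorem places no condition on the position of the divisor relative to a cusp. It also shows that (ii) cannot be repaired by allowing $S$ to be rescaled or replaced by a commensurable lattice.
\end{remark}

\bigskip

\noindent\emph{Arbitrary hyperbolic lattices.}
Write $Q(x)=\frac12(x,x)$. By a \emph{root} of $S$ we mean a primitive vector $\lambda$ of the dual lattice $S'$ such that $Q(\lambda)>0$ and the reflection in $\lambda$ preserves $S$. The \emph{simple roots} are the roots that are outward normals to the walls of $P$.

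\begin{definition}\label{def:weyl}
A \emph{Weyl vector} of $S$ is a vector $\rho\in S\otimes\R$, fixed by $\Aut(P)$, such that
\[
(\rho,\lambda)=-m(\lambda)\,Q(\lambda)\qquad\text{for all simple roots }\lambda .
\]
Here $m$ is an $\OO(S)$-invariant function from the set of roots to $\N_0$ that is not identically zero.
\end{definition}

The multiplicities $m(\lambda)$ are arbitrary and may vanish on some orbits. The restriction is that conjugate roots have the same multiplicity. The generalized lattice Weyl vectors of \cite{GN98a} are not subject to this restriction.

We call a lattice \emph{unscaled} if the greatest common divisor of its inner products is $1$.

\begin{theorem}\label{thm:criterion}
Let $S$ be a hyperbolic lattice.
\begin{enumerate}[(a)]
\item If $S$ occurs at a cusp, then $S$ has a Weyl vector.
\item Let $S=U\oplus L$ with $L$ even, unscaled and of rank at least $3$, and assume that $S$ has no orthogonal summand of rank one. If $S$ has a Weyl vector, then $S$ occurs at a cusp of a reflective Borcherds product on $U\oplus S$.
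\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ranks}
There are reflective hyperbolic lattices without a Weyl vector, of elliptic type in ranks $3$ and $4$, and of parabolic type in ranks $5,6,7,8,9,10,14,15$ and $16$. None of them occurs at a cusp.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The hypotheses on $S$ in (b) hold, for instance, if $L$ has rank at least $3$ and odd squarefree determinant. If $S$ has a summand of rank one, we still obtain a Borcherds product with divisor on mirrors, but we do not show that it is holomorphic; see Theorem \ref{thm:converse}.
\item We do not decide whether (ii) holds in ranks $11$, $12$, $13$, or in ranks above $16$.
\end{enumerate}
\end{remark}

The proofs work with the piecewise linear function on the light cone that a Weyl vector defines. There are four steps.
\begin{enumerate}
\item We average $\log|F|$ over the real directions of a tube domain. For a reflective form $F$ on any lattice $T$, this produces such a function.
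\item We express this function as a finite sum over the hemispherical mirrors that enclose a given point. Letting the point tend to the boundary gives relations among the multiplicities.
\item We show that in our examples the conditions on the multiplicities have no nonzero solution.
\item For the converse, we write the function as a sum of integrals of a Green's function over mirrors. By a theorem of Alfes, Funke, Herrero and Imamo\=glu \cite{AFHI26} it is then the theta lift of a harmonic Maass form, and we prove that this form is weakly holomorphic.
\end{enumerate}

For the single choice $T=U\oplus S$, obstructions of this kind are known. They appear in the classifications for paramodular groups \cite{GN02} and for prime level \cite{Wan22}, and in Wang's theorem that the root system of a reflective form on $2U\oplus L$ is empty or has full rank \cite[Theorem 1.1]{Wan23}. The conjecture, however, allows infinitely many lattices $T$ for each $S$, and all of them have to be excluded. The passage from weakly holomorphic forms to Weyl vectors is due to Borcherds \cite[Sections 10 and 12]{Bor98}. The plan of reversing it with Maass--Poincar\'e series is due to Barnard \cite{Bar03}, who carried it out under a conjecture of Burger, Li and Sarnak. Theorem \ref{thm:criterion}(b) is unconditional.

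Section \ref{sec:prelim} fixes notation and describes the orbits of roots. Section \ref{sec:weyl} contains steps (1) and (2). The counterexamples are constructed in Section \ref{sec:examples}, and Section \ref{sec:green} proves the converse.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and roots}
All lattices are even. This is no loss, since the notions of reflectivity and of having a Weyl vector are unchanged by rescaling. For a lattice $M$ we write $M_p=M\otimes\Z_p$, and $M(e)$ for $M$ with the form $eQ$. We put $\mathbf e(t)=\exp(2\pi it)$ and $t_+=\max\{0,t\}$.

The reflection in a primitive vector $\lambda\in M'$ is $s_\lambda(v)=v-(\lambda,v)\lambda/Q(\lambda)$. Since $(\lambda,M)=\Z$, the vector $\lambda$ is a root if and only if
\begin{equation}\label{eq:root}
Q(\lambda)=1/d\quad\text{and}\quad d\lambda\in M\qquad\text{for some }d\in\N .
\end{equation}
Thus roots satisfy $Q(\lambda)\leq1$, and being a root depends only on the \emph{type} $(\lambda+M,Q(\lambda))$. Two roots with $Q=1$ and inner product $-1$ are conjugate, since $s_\lambda s_{\lambda'}\lambda=\lambda'$.

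We use Nikulin's theorem \cite[Theorem 1.14.2]{Nik79} in the following form: a lattice $S=U\oplus L$ is unique in its genus, and $\OO(S)\to\OO(S'/S)$ is surjective.

Multiplier systems in signature $(n,2)$ with $n\geq3$ have finite order. After taking a power, we may therefore assume that our modular forms have integral weight and trivial character.

\subsection{The upper half-space}
Let $S$ be hyperbolic. Fix a component $\CC$ of $\{v\in S\otimes\R:Q(v)<0\}$, with stabilizer $\OO^+(S)$. Then $\HH^q=\CC/\R_{>0}$, and $\OO^+(S)$ has finite covolume. We regard chambers as cones in $\CC$.

If $S=U\oplus L$, we write vectors as $(a,x,b)$, with $Q(a,x,b)=Q(x)-ab$ and $a>0$ on $\CC$. The vectors
\[
v(x,y):=(1,\,x,\,Q(x)+y^2)\qquad(x\in L\otimes\R,\ y>0)
\]
satisfy $Q(v(x,y))=-y^2$ and give the upper half-space model. For $t\in L$ the Eichler transformation
\[
E_t(a,x,b)=(a,\ x+at,\ b+(x,t)+aQ(t))
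\]
lies in $\OO^+(S)$ and acts by $x\mapsto x+t$. For $\lambda=(a,\xi,b)$ with $a>0$ we have
\begin{equation}\label{eq:cap}
(\lambda,v(x,y))=\frac{Q(\lambda)}a-a\,Q\Big(x-\frac\xi a\Big)-ay^2 .
\end{equation}
So the mirror of such a root is a hemisphere contained in $\{y\leq1\}$, and \eqref{eq:cap} is positive exactly below it. Roots with $a=0$ are called \emph{vertical}. Their mirrors are the hyperplanes $(\xi,x)=b$. Every pair $(\xi+S,n)$ with $\xi\in L'$ and $n\in Q(\xi)+\Z$ is the type of a primitive vector $(1,\xi,b)$.

\subsection{Orbits of roots}
The next lemma is a variant of Eichler's criterion that needs only one hyperbolic plane.

\begin{lemma}\label{lem:orbits}
Let $S=U\oplus L$ with $L=K(e)$, where $K$ is positive definite, unscaled and of rank at least $2$, and $e$ is squarefree and prime to $\det K$. Then any two roots of the same type are $\OO(S)$-equivalent.
\end{lemma}

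\begin{proof}
We first work over $\Z_p$. Let $(a,\xi,b)\in S_p'$ be primitive. If neither $a$ nor $b$ is a unit, then $\xi$ is primitive in $L_p'$, and a suitable $E_t$ makes $b$ a unit. An isometry of $U_p$ then gives $a=1$, and a further $E_t$ moves $\xi$ to any element of $\xi+L_p$. Hence primitive vectors of the same type are $\OO(S_p)$-equivalent.

Next, we claim that every root $\lambda$ is orthogonal to a summand $B_p$ of $S_p$ that is a rescaled even unimodular binary lattice.
\begin{itemize}
\item For odd $p$, the involution $s_\lambda$ splits $S_p$ into $S_p\cap\lambda^\perp$ and a lattice of rank one. As $S_p$ has a Jordan constituent of rank at least $3$, or two of rank at least $2$, the claim follows.
\item For $p=2\nmid e$, the lattice $L_2$ has an even unimodular binary summand, and we can choose $\xi$ orthogonal to it.
\item For $p=2\mid e$, the lattice $K_2$ is even unimodular. If $\xi\in L_2$, we can take $\xi=0$ and $B_2\subset L_2$. Otherwise Hensel's lemma gives $\xi_1\in\xi+L_2$ with $Q(\xi_1)=Q(\lambda)$. Then $\lambda$ is equivalent to the primitive vector $(0,\xi_1,0)$, which is orthogonal to $U_2$.
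\end{itemize}
The group $\OO(B_p)$ contains a reflection, and every unit is the spinor norm of an element of $\mathrm{SO}(B_p)$.

Now let $\lambda,\lambda'$ be roots of the same type. Choose $g\in\OO(S\otimes\Q)$ and $h_p\in\OO(S_p)$ mapping $\lambda$ to $\lambda'$. Then $(g^{-1}h_p)_p$ is an adelic isometry of $\lambda^\perp$, an indefinite space of dimension at least $3$. Every positive rational number is the spinor norm of a rational rotation of this space \cite[101:8]{OM63}. Modifying $g$ by such a rotation and each $h_p$ by an element of $\OO(B_p)$, we can make all $g^{-1}h_p$ rotations of spinor norm $1$. Strong approximation \cite[104:4]{OM63} gives a rational rotation $g_1$ of $\lambda^\perp$ with $g_1S_p=g^{-1}S_p$ for all $p$. Then $gg_1\in\OO(S)$ maps $\lambda$ to $\lambda'$.
\end{proof}

\section{Weyl functions}\label{sec:weyl}

\subsection{Definition and first properties}

\begin{definition}
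A \emph{Weyl function} of $S$ is an $\OO^+(S)$-invariant function $\Phi:\CC\to\R$ with the following property. There are integers $m(\lambda)=m(-\lambda)\geq0$, indexed by the roots and not all zero, such that near every $v_0\in\CC$ the function
\begin{equation}\label{eq:local}
\Phi(v)+\frac14\sum_{\lambda\perp v_0}m(\lambda)\,|(\lambda,v)|
\end{equation}
agrees with a linear form.
\end{definition}

\begin{remark}\label{rmk:average}
Suppose that $\Phi$ satisfies \eqref{eq:local} with rational multiplicities $m(\lambda)\geq0$, not all zero, and is invariant under a subgroup of finite index. Then a multiple of the sum of its translates is a Weyl function. Indeed, no cancellation can occur, and there are only finitely many orbits of roots.
\end{remark}

\begin{lemma}\label{lem:basic}
The lattice $S$ has a Weyl vector $\rho$ if and only if it has a Weyl function $\Phi$. The two are related by $\Phi=-(\rho,\cdot)$ on $P$, and
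\[
0<\Phi(v)\leq-(\rho,v)\qquad(v\in\CC).
\]
\end{lemma}

\begin{proof}
A linear form $-(\rho,\cdot)$ on $P$ extends to an $\OO^+(S)$-invariant function $\Phi$ exactly when $\Aut(P)$ fixes $\rho$. For a simple root $\lambda$, the extension is given on $s_\lambda P$ by
\[
-(\rho,v)+\frac{(\rho,\lambda)}{Q(\lambda)}(\lambda,v).
\]
So \eqref{eq:local} has no corner along the wall $\lambda^\perp$ of $P$ if and only if $(\rho,\lambda)=-m(\lambda)Q(\lambda)$. If $m$ is invariant, the same then holds along every wall of every chamber. Conversely, the multiplicities of a Weyl function are determined by it and hence are invariant. This proves the equivalence.

By \eqref{eq:local} the function $\Phi$ is concave, which gives the upper bound. Thus $\Phi(v)=\Phi(\gamma v)\leq-(\rho,\gamma v)$ for all $\gamma\in\OO^+(S)$. The orbit of $v$ tends to infinity in the direction of every ray of $\partial\CC$, so $-(\rho,\cdot)\geq0$ on $\partial\CC$. As $\rho\neq0$, this form is positive on $\CC$.
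\end{proof}

\subsection{The Weyl function of a reflective modular form}
That a reflective form gives rise to a convex piecewise linear structure at a cusp is the mechanism behind \cite{GN98a,Loo03}. We need the additional fact that the size of the corner is constant along each mirror. We obtain it from the Ronkin function of the theory of amoebas \cite{PR04}.

\begin{proof}[Proof of Theorem \ref{thm:criterion}(a)]
Let $T$, $z$ and the reflective form $F$ be as in the introduction. Choose an isotropic $z'\in T\otimes\Q$ with $(z,z')=1$, and identify $S\otimes\Q$ with $\{z,z'\}^\perp$. Evaluating $F$ at $Z+z'-Q(Z)z$ gives a holomorphic function $F(Z)$ on the tube $\{Z=X+iY:Y\in\CC\}$. It is periodic under a lattice $\Lambda\subset S$ of finite index, and invariant under a subgroup of finite index in $\OO^+(S)$.

Let $r=\alpha z'+\beta z+\xi$ be a root of $T$, so that $\alpha=(r,z)\in\Z$. If $\alpha\neq0$, its mirror is given by $Q(Z-\xi/\alpha)=Q(r)/\alpha^2$. The imaginary part of this equation says that $X-\xi/\alpha$ is orthogonal to $Y$, whence $Q(X-\xi/\alpha)\geq0$. The real part then gives $-Q(Y)\leq Q(r)/\alpha^2\leq1$. If $\alpha=0$, then $s_r$ fixes $z$ and induces a reflection of $S$. Therefore, over the connected set
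\[
\CC_1:=\{Y\in\CC:Q(Y)<-1\},
\]
the divisor of $F$ consists of hyperplanes $(\lambda,Z)=t$, where $\lambda$ is a root of $S$ and $t\in\Q$. By assumption there is at least one.

The $\Lambda$-orbit of such a hyperplane is the divisor of $1-\zeta\,\mathbf e((\lambda_\Lambda,Z))$, where $|\zeta|=1$ and $\lambda_\Lambda$ generates $\Lambda'\cap\Q\lambda$. Over a small convex neighborhood of $Y_0\in\CC_1$ we can therefore write $F$ as a nowhere vanishing periodic function $F_0$ times finitely many such factors with $\lambda\perp Y_0$. The factors belonging to $\pm\lambda$ do not depend on $Y_0$, because $F$ has a single order of vanishing along each hyperplane. Put
\[
N(Y):=-\frac1{2\pi}\int_{(S\otimes\R)/\Lambda}\log|F(X+iY)|\,dX ,
\]
where $dX$ has mass $1$. The pluriharmonic function $\log|F_0|$ contributes an affine function of $Y$. By Jensen's formula, each of the other factors contributes $\min\{0,(\lambda_\Lambda,Y)\}$.

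Hence $N$ satisfies \eqref{eq:local} on $\CC_1$ up to an additive constant, with rational multiplicities $m(\lambda)\geq0$ that are not all zero. The constant is the same everywhere since $\CC_1$ is connected. We subtract it, extend to $\CC$ by homogeneity, and apply Remark \ref{rmk:average} and Lemma \ref{lem:basic}.
\end{proof}

\subsection{A finite formula at a cusp}
Let $S=U\oplus L$, let $\Phi$ be a Weyl function, and put $\phi(x,y):=\Phi(v(x,y))$. For theta lifts, a formula of the following shape is due to Bruinier and Schwagenscheidt \cite[Theorem 3.3]{BS21}; see \cite[Theorem 4.3]{AFHI26} for higher weights. We need it without knowing that $\Phi$ is a lift.

\begin{proposition}\label{prop:finite}
There are a constant $C$ and a continuous $L$-periodic function $\omega\geq0$ on $L\otimes\R$ such that
\begin{equation}\label{eq:finite}
\phi(x,y)=\omega(x)+Cy^2-\sum_{\substack{\lambda=(a,\xi,b)\\a>0}}m(\lambda)\,(\lambda,v(x,y))_+ .
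\end{equation}
The sum runs over roots and is locally finite. The function $\omega-CQ$ is piecewise affine. Its only corners are those of $-\frac12m(\lambda)|(\xi,x)-b|$, one for each pair of vertical roots $\pm\lambda=\pm(0,\xi,b)$.
\end{proposition}

\begin{proof}
A mirror that contributes to the sum meets the segment from $(x,y)$ to $(x,1)$, so the sum is locally finite. The function $\Phi+\sum_{a>0}m(\lambda)(\lambda,\cdot)_+$ is piecewise linear and has corners only along vertical mirrors. The linear forms defined by vertical roots do not involve the last coordinate. So this function has the form $(a,x,b)\mapsto\psi(a,x)+Cb$, and \eqref{eq:finite} holds with $\omega(x)=\psi(1,x)+CQ(x)$. For $y>1$ the sum is empty, which shows that $\omega$ is periodic. Finally $\omega+Cy^2\geq\phi>0$ for all $y>0$.
\end{proof}

\begin{corollary}\label{cor:cusp}
With the notation above, the following hold.
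\begin{enumerate}[(1)]
\item We have $C\geq0$. If $C=0$, then all vertical roots have multiplicity $0$ and $\omega$ is a positive constant. If $C>0$, then the roots of $L$ span $L\otimes\R$.
\item Every root $\lambda=(1,\xi,b)$ with $Q(\lambda)=1/d$ satisfies $\omega(\xi)\geq(C+m(\lambda))/d$. Moreover $\omega(0)=C+m(1,0,-1)$.
\item For $x\notin L\otimes\Q$ we have $\omega(x)=\sum_{a>0}m(\lambda)\,(\lambda,v(x,0))_+$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For $u\in L$ and generic $x$, the function $t\mapsto\omega(x+tu)$ has period $1$. Integrating its second derivative over a period gives
\begin{equation}\label{eq:period}
2C\,Q(u)=\sum m(\lambda)\,|(\xi,u)|,
\end{equation}
with one term for each vertical mirror that crosses $[x,x+u]$. Hence $C\geq0$. If $C=0$, all vertical multiplicities vanish, so $\omega$ is affine and periodic, and it equals $\phi>0$ for $y>1$. If the roots of $L$ do not span, choose $u\neq0$ orthogonal to all of them. Then \eqref{eq:period} gives $C=0$.

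(2) By \eqref{eq:cap} we have $s_\lambda v(\xi,y)=dy^2\,v(\xi,1/(dy))$. Hence $\phi(\xi,y)=dy^2\omega(\xi)+C/d$ for small $y$. Letting $y\to0$ in \eqref{eq:finite} gives
\[
\omega(\xi)=\frac Cd+\sum_{\lambda'=(a',\xi',b'),\ a'>0}m(\lambda')\,(\lambda',v(\xi,0))_+ .
\]
The term $\lambda'=\lambda$ equals $m(\lambda)/d$. For $\xi=0$, a nonzero term requires $b'<0$. Then $Q(\xi')+a'|b'|\leq1$ forces $\lambda'=(1,0,-1)$.

(3) Since $x$ is not a cusp and $\OO^+(S)$ has finite covolume, the vertical geodesic ending at $x$ returns to a compact subset of the quotient along a sequence $y\to0$. Along this sequence $\phi(x,y)=O(y)$. Now apply monotone convergence to \eqref{eq:finite}.
\end{proof}

\section{Reflective lattices without a Weyl vector}\label{sec:examples}

\subsection{An octagon}
The reflectivity of the next lattice is known \cite{All12}, but we need its chamber explicitly.

\begin{proposition}\label{prop:rank3}
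The lattice $S=\Z^3$ with $Q(a,x,b)=19x^2-ab$ is reflective of elliptic type and has no Weyl vector.
\end{proposition}

\begin{proof}
The vector $v_0=(4,1,5)$ has $Q(v_0)=-1$. So the half-turn $\iota(w)=-w-(w,v_0)v_0$ about $v_0$ lies in $\OO^+(S)$. Put
\[
r_1=(0,-1,0),\quad r_2=(0,1,19),\quad r_3=(2,1,9),\quad r_4=(3,1,6),\quad r_{i+4}=\iota r_i .
\]
The reflections in these vectors preserve $S$. The inner products of $r_1,\dots,r_4$ with each other and with $v_0$ are
\[
\begin{pmatrix}38&-38&-38&-38\\-38&38&0&-19\\-38&0&2&-1\\-38&-19&-1&2\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}-38\\-38\\-8\\-1\end{pmatrix}.
\]
From $(r_i,\iota r_j)=-(r_i,r_j)-(r_i,v_0)(r_j,v_0)$ we see that $(r_4,r_5)=0$, and that all products of distinct $r_i$ are nonpositive. Hence $r_1,\dots,r_8$ bound a Coxeter octagon $P$ with center $v_0$. Its angles are $0,\frac\pi2,\frac\pi3,\frac\pi2$, repeated twice, so its area is $10\pi/3$. The eight reflections and $\iota$ thus generate a group of covolume $5\pi/3$.

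On the other hand, $\mathrm{SO}^+(S)$ is the image of the Fricke group $\Gamma_0^*(19)$ \cite[Proposition 2.2]{BO10}, which has covolume $10\pi/3$. So our group is all of $\OO^+(S)$. A reflection whose mirror crossed the interior of $P$ would stabilize $P$, but the stabilizer of $P$ is $\{1,\iota\}$. Therefore $P$ is a chamber.

A Weyl vector is fixed by $\iota$, hence has the form $tv_0$. The simple roots $r_3$ and $r_4$ are conjugate, so $-8t=-t$. This gives $t=0$, which is impossible.
\end{proof}

\subsection{Lattices of parabolic type}
Let $(n_1,\dots,n_\ell)$ be one of the following partitions of $16$:
\begin{equation}\label{eq:partitions}
(1^{16-n},n)\ \text{ with } n\in\{3,5,9,11,13\},\qquad(1^{14-n},2,n)\ \text{ with } n\in\{3,9,11,13\}.
\end{equation}
Let $r$ be the number of parts equal to $1$. Equip $\R^\ell$ with $(x,x)=\sum n_ix_i^2$, and put
\[
L:=\Big\{x\in\Z^\ell\cup(\Z+\tfrac12)^\ell:\ \sum n_ix_i\in2\Z\Big\}.
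\]
This is a sublattice of $D_{16}^+$, so it is even. Its rank takes the values $3,\dots,8$ and $12,13,14$. We denote the coordinate vectors by $e_i$.

\begin{proposition}\label{prop:parabolic}
For each partition in \eqref{eq:partitions}, the lattice $U\oplus L$ is reflective of parabolic type and has no Weyl vector.
\end{proposition}

The proof rests on two properties of $L$.

\begin{lemma}\label{lem:span}
The lattice $L$ contains a vector with $Q=1$, and all its roots are orthogonal to $e_\ell$.
\end{lemma}

\begin{proof}
The vectors with $Q=1$ are $\pm e_i\pm e_j$ for $i<j\leq r$, together with $\pm e_{r+1}$ if $n_{r+1}=2$. They span $e_\ell^\perp$ unless the partition is $(1,2,13)$. In that case, the only vectors with $Q=2$ orthogonal to them are $\pm2e_1$. So in all cases $\OO(L)$ preserves $\R e_\ell$, and a root is orthogonal or parallel to $e_\ell$. Since $n$ is odd, the reflection in $e_\ell$ moves $(\frac12,\dots,\frac12)$ out of $L$.
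\end{proof}

\begin{lemma}\label{lem:cover}
For every $x\in\R^\ell$ there is $\xi\in L$ with $Q(x-\xi)\leq1$.
\end{lemma}

\begin{proof}
Let $d_0$ and $d_1$ be the distances from $x$ to the integral and to the half-integral vectors of $L$. We must show that $d_0^2\leq2$ or $d_1^2\leq2$. Put $u_i=2\,\mathrm{dist}(x_i,\Z)\in[0,1]$. Round all coordinates of $x$, and if necessary correct the parity by rounding the $j$-th one the other way. For every $j$ with $n_j$ odd this gives
\begin{equation}\label{eq:round}
4d_0^2\leq\sum n_iu_i^2+4n_j(1-u_j),\qquad 4d_1^2\leq\sum n_i(1-u_i)^2+4n_ju_j .
\end{equation}
The two bounds are exchanged by $u_i\mapsto1-u_i$. Put
\[
\alpha=\min_{i\leq r}(1-u_i),\qquad\beta=\min_{i\leq r}u_i,\qquad\sigma=\sum_{i\leq r}u_i,\qquad E=\sum_{i\le \ell} n_iu_i(1-u_i).
\]
Then $\alpha+\beta\leq1$ and $\sum_{i\leq r}u_i^2\leq\sigma(1-\alpha)$. By \eqref{eq:round} we have $4d_0^2+4d_1^2\leq16-2E+4(\alpha+\beta)$. So we are done if $E\geq2(\alpha+\beta)$.

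Let $n\geq9$. If $\frac13\leq u_\ell\leq\frac23$, then $E\geq2$. Otherwise we may assume by symmetry that $u_\ell\leq\frac13$, and then
\[
4d_0^2\leq\max\{r,4\}+(16-r-n)+n/9\leq8 .
\]

Let $n\leq5$, so that $r\geq11$. We have $E\geq\alpha\sigma$ and $E\geq\beta(r-\sigma)$. If $3\leq\sigma\leq r-3$, this gives $\alpha+\beta\leq(\frac13+\frac18)E\leq E/2$. Otherwise we may assume that $\sigma\leq3$. Average the best bound for $d_0$ with $j\leq r$ and the bound with $j=\ell$, using the weights $\frac34$ and $\frac14$. This yields
\[
4d_0^2\leq3(1-\alpha)+3\alpha+(16-r-n)+n(1-u_\ell+u_\ell^2)\leq19-r\leq8 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parabolic}]
For reflectivity we use Conway's covering argument \cite{Con83}; see also \cite{BrM22}. Let $P$ be a chamber that contains points $v(x,y)$ with $y>1$. Its closure contains $z=(0,0,1)$. Suppose that $\gamma\in\Aut(P)$ does not fix $z$. Then $\gamma z$ is a positive multiple of some $v(x,0)$.

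Applying \eqref{eq:cap} to the roots $(1,\xi,Q(\xi)-1)$ gives $Q(x-\xi)\geq1$ for all $\xi\in L$. By Lemma \ref{lem:cover}, the point $x$ has maximal distance from $L$. The points $\xi$ with $Q(x-\xi)=1$ therefore span $\R^\ell$ affinely, since otherwise we could move $x$ away from all of them. The corresponding roots span $(\gamma z)^\perp$. Hence the roots of $(S\cap(\gamma z)^\perp)/\Z\gamma z\simeq L$ span this lattice over $\R$, contrary to Lemma \ref{lem:span}. So $\Aut(P)$ fixes $z$. It is infinite, because it contains the translation by $2e_\ell$.

Now suppose that there is a Weyl function. By Lemma \ref{lem:span} and Corollary \ref{cor:cusp}(1) we have $C=0$, all vertical multiplicities vanish, and $\omega(0)>0$. For $\xi\in L$ with $Q(\xi)=1$, the roots $(0,\xi,1)$ and $(1,0,-1)$ have inner product $-1$ and are conjugate. Corollary \ref{cor:cusp}(2) now gives $\omega(0)=0$, a contradiction.
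\end{proof}

\subsection{The commensurability class of discriminant $-19$}
For squarefree $e\in\N$ prime to $19$, put $S_e:=U\oplus L_0(e)$. The lattice $L_0$ is the ring of integers $\mathcal O$ of $\Q(\sqrt{-19})$ with its norm form $\mathrm N$. We first reduce to these lattices.

\begin{lemma}\label{lem:reduction}
If a lattice $S$ with $S\otimes\Q$ similar to $S_1\otimes\Q$ has a Weyl vector, then so does some $S_e$.
\end{lemma}

\begin{proof}
The compact group $\OO(S_p)$ fixes a point of the Bruhat--Tits building. By \cite[2.9--2.12]{BT87}, this means that it preserves a function
\[
\nu\Big(\sum(x_ie_i+y_if_i)+w\Big)=\min_i\big\{\mathrm{ord}_px_i+c_i,\ \mathrm{ord}_py_i-c_i,\ \tfrac12\mathrm{ord}_pQ(w)\big\}.
\]
Here $(e_i,f_i)$ are the hyperbolic pairs of a Witt decomposition of $S\otimes\Q_p$, and $w$ lies in the anisotropic part. Rescaling and exchanging $e_i$ and $f_i$, we may assume that $0\leq c_i\leq\frac12$.

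If some $c_i<\frac12$, take the lattice $\{\nu>-\frac12\}$ with the form $Q$. Otherwise take $\{\nu>0\}$ with the form $Q/p$. In both cases we get a lattice $U\oplus M$, where $M$ is $U$, or $U(p)$, or the maximal lattice of an anisotropic plane. Thus $M\simeq(\mathcal O_p,a_p\mathrm N)$ with $\mathrm{ord}_pa_p\in\{0,1\}$ and $\mathrm{ord}_{19}a_{19}=0$. For almost all $p$ the lattice $S_p$ already has this shape with $a_p$ a unit, and we keep it.

After rescaling $Q$, we obtain an even $\OO(S)$-stable lattice $S^+$ with localizations of this shape. Write $S^+\otimes\Q\simeq(U\oplus L_0(a))\otimes\Q$ with $a>0$, and let $e$ be the product of the primes with $\mathrm{ord}_pa_p=1$. For $p\neq19$ all units are norms. So $a/e$ is a local norm at every place other than $19$, and then also at $19$ by Hilbert reciprocity. Hence $S^+$ lies in the genus of $S_e$, and $S^+\simeq S_e$. Every mirror of $S$ is a mirror of $S^+$, so Remark \ref{rmk:average} applies.
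\end{proof}

\begin{proposition}\label{prop:Se}
No lattice $S_e$ has a Weyl vector.
\end{proposition}

For the rest of this subsection, suppose that $S_e$ has a Weyl function, and let $L=L_0(e)$. A root has $Q(\lambda)=1/d$ with $d\mid19e$, and every vector of $S_e'$ that satisfies \eqref{eq:root} is primitive because $19e$ is squarefree. By Witt's theorem, the classes $\mu\in L'/L$ with $d\mu=0$ and $Q(\mu)\equiv1/d$ form a single orbit under $\OO(L'/L)$. So by Nikulin's theorem and Lemma \ref{lem:orbits}, the multiplicity of a root depends only on $d$. We write it as $m(\lambda)=dM_d$, with $M_d=0$ if there is no such root.

We use the coordinates
\[
L=\{(s,t)\in\Z^2:s\equiv t\bmod2\},\qquad Q(s,t)=\frac e4(s^2+19t^2).
\]
The vertical mirrors are the lines $s\in\Z$, with $d=e$, and the lines $t\in\Z$, with $d=19e$. Formula \eqref{eq:period} for $u=(2,0)$ and $u=(0,2)$ gives $M_e=M_{19e}=C/2$. Proposition \ref{prop:finite} now determines $\omega$ up to the constant $A:=\omega(0)$. It is periodic under $\Z^2$, and
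\begin{equation}\label{eq:omega}
\omega(s,t)=A-\frac{eC}4\big(s(1-s)+19\,t(1-t)\big)\qquad(0\leq s,t\leq1).
\end{equation}
From $\omega(\frac12,\frac12)\geq0$ and Corollary \ref{cor:cusp} we get
\begin{equation}\label{eq:bounds}
A>0,\qquad 0\le eC\leq\tfrac45A,\qquad M_1=A-C,\qquad 0\le M_d\leq A .
\end{equation}

One more relation comes from averaging. Let $\chi=\big(\frac\cdot{19}\big)$, and for $h\mid e$ put
\[
\varepsilon_h:=\chi(e/h),\qquad W_h:=\prod_{p\mid h}\frac p{p^2+\chi(p)p+1}\ \prod_{p\mid e/h}\frac{p+\chi(p)}{p^2+\chi(p)p+1}.
\]

\begin{lemma}\label{lem:mean}
We have
\begin{equation}\label{eq:mean}
264A-220\,eC=\sum_{h\mid e}W_h\Big((361+\varepsilon_h)M_h+19(1+\varepsilon_h)M_{19h}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We average Corollary \ref{cor:cusp}(3) over $(L\otimes\R)/L$, which has area $e\sqrt{19}$. By \eqref{eq:cap}, the integral of $(\lambda,v(x,0))_+$ over the plane is $\pi/(d^2a^3)$. Together with \eqref{eq:omega} this gives
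\[
A-\frac56eC=\frac\pi{e\sqrt{19}}\sum_{d\mid19e}\frac{M_d}d\sum_{a\geq1}\frac{N_d(a)}{a^3},
\]
where $N_d(a)$ counts the $\xi\in(L'\cap d^{-1}L)/aL$ with $Q(\xi)\equiv1/d\pmod a$.

The inner sum is an Euler product $\prod_pZ_p$, with $Z_p=\sum_{j\geq0}N_{d,p}(p^j)p^{-3j}$ formed from the local counts. Let $d\in\{h,19h\}$ with $h\mid e$. Counting the solutions of the norm equation modulo $p$ and applying Hensel's lemma gives
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
 & N_{d,p}(1) & N_{d,p}(p^j),\ j\geq1 & (1-p^{-2})Z_p\\\hline
p\nmid19e & 1 & (p-\chi(p))p^{j-1} & 1-\chi(p)p^{-3}\\
p\mid e/h & 1 & 0 & 1-p^{-2}\\
p\mid h & p-\chi(p) & (p-\chi(p))p^j & p-\chi(p)\\
p=19\nmid d & 1 & (1+\varepsilon_h)p^j & 1+\varepsilon_hp^{-2}\\
p=19\mid d & 1+\varepsilon_h & (1+\varepsilon_h)p^j & 1+\varepsilon_h
\end{array}
\]
Therefore
\[
A-\frac56eC=\frac{\pi\,\zeta(2)}{\sqrt{19}\,L(3,\chi)}\sum_{h\mid e}W_h\Big(\Big(1+\frac{\varepsilon_h}{361}\Big)M_h+\frac{1+\varepsilon_h}{19}M_{19h}\Big).
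\]
The sums $\sum_{a=1}^{18}\chi(a)a^k$ for $k=1,2,3$ are $-19$, $-361$ and $-5605$. So the generalized Bernoulli number $B_{3,\chi}$ equals $66$, and $L(3,\chi)=44\pi^3\,19^{-5/2}$. The factor in front of the sum is thus $361/264$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Se}]
If $e=1$, then $A=3C/2$ and \eqref{eq:mean} reads $176C=200C$. This contradicts $A>0$.

Let $e>1$. By \eqref{eq:bounds}, the left side of \eqref{eq:mean} is at least $88A$. Each bracket on the right is at most $400A$, and the one with $h=e$ equals $200C\leq160A/e$. Hence
\begin{equation}\label{eq:022}
0.22\leq\Sigma-\Big(1-\frac2{5e}\Big)W_e,\qquad\text{where}\quad\Sigma:=\sum_{h\mid e}W_h=\prod_{p\mid e}\frac{2p+\chi(p)}{p^2+\chi(p)p+1}.
\end{equation}
We have $\chi(2)=\chi(3)=-1$ and $\chi(5)=\chi(7)=1$. For $p=2,3,5,7$ the factors of $\Sigma$ are $1,\frac57,\frac{11}{31},\frac5{19}$, and those of $W_e$ are $\frac23,\frac37,\frac5{31},\frac7{57}$. For $p\geq11$ the factor of $\Sigma$ is at most $\frac{21}{111}<0.19$. So $\Sigma\geq0.22$ leaves only
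\[
e\in\{2,3,5,6,7,10,14,15,30\}.
\]
For $e=5,7,14,15,30$ the right side of \eqref{eq:022} is less than $0.21$. In the four remaining cases we apply Corollary \ref{cor:cusp}(2) to a specific root.

For $e=3$ there is a root with $\xi=(0,\frac23)$ and $d=3$, since $Q(\xi)=\frac{19}3$. It gives $A-\frac{19}6C\geq\frac13C+\frac12C$, that is, $A\geq4C$. But \eqref{eq:mean} reads
\[
264A-660C=\tfrac{720}7(A-C)+\tfrac{600}7C,\qquad\text{so}\quad A=\tfrac{375}{94}C<4C .
\]

For $e\in\{2,6,10\}$ there is a root with $\xi=(\frac12,\frac12)$ and $d=2$, since $Q(\xi)=\frac54e$. It gives
\begin{equation}\label{eq:M2}
0\leq M_2\leq A-\tfrac14(5e+2)C .
\end{equation}
If $e=2$, then $M_2=C/2$ and hence $A\geq\frac72C$. But \eqref{eq:mean} reads
\[
264A-440C=120(A-C)+\tfrac{400}3C,\qquad\text{so}\quad A=\tfrac{85}{27}C<\tfrac72C .
\]
If $e=6$, then \eqref{eq:M2} gives $A\geq8C$. Here $21(W_1,W_2,W_3,W_6)=(2,4,3,6)$, and \eqref{eq:mean} gives
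\[
21(264A-1320C)\leq800A+1440(A-8C)+1080A+1200C .
\]
So $2224A\leq17400C$, and $A<8C$.

If $e=10$, then \eqref{eq:M2} gives $A\geq13C$. Here $93(W_1,W_2,W_5,W_{10})=(6,12,5,10)$, and \eqref{eq:mean} gives
\[
93(264A-2200C)\leq2160A+12\big(362(A-13C)+38A\big)+1800A+2000C .
\]
So $15792A\leq150128C$, and $A<10C$. Every case has led to a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:19}]
Let $F$ be a reflective form on $T$. It has a zero, because otherwise $1/F$ would also be a modular form by the Koecher principle. So $F$ vanishes on a mirror $\lambda^\perp$. The lattice $T\cap\lambda^\perp$ is indefinite of rank $5$, hence contains a primitive isotropic vector $z$. By Witt cancellation, $S=(T\cap z^\perp)/\Z z$ is rationally similar to $S_1$. By Theorem \ref{thm:criterion}(a) it has a Weyl vector. This contradicts Lemma \ref{lem:reduction} and Proposition \ref{prop:Se}.
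\end{proof}

Theorem \ref{thm:ranks} follows from Propositions \ref{prop:rank3}, \ref{prop:parabolic} and \ref{prop:Se}, together with Theorem \ref{thm:criterion}(a).

\section{Green's functions and Borcherds products}\label{sec:green}

Throughout this section, $S=U\oplus L$ with $L$ unscaled of rank $q-1\geq3$, and $\Phi$ is a Weyl function of $S$. Put $D:=S'/S$ and $\kappa:=\frac{1-q}2$. Let $\mu\in D$ and $0<n\in Q(\mu)+\Z$. By Lemma \ref{lem:orbits}, all roots of type $(\mu,n)$ have the same multiplicity $m(\mu,n)$. We put $m(\mu,n)=0$ if there is no such root.

\begin{theorem}\label{thm:converse}
There are $N\in\N$ and a meromorphic Borcherds product on $U\oplus S$ with the following divisor. For a primitive dual vector $\lambda$ of type $(\mu,n)$, its order along $\lambda^\perp$ is $N\big(m(\mu,n)-m(2\mu,4n)\big)$.
\end{theorem}

Suppose that $\lambda\in S'$ is primitive of type $(\mu,n)$, and that $(j\mu,j^2n)$ is the type of a root. Then $j^2n=1/d$ and $r=dj\lambda\in S$, so $(r,\lambda)=2/j$ is an integer. Thus $j\leq2$. If $j=2$, then $S=\Z r\oplus(S\cap\lambda^\perp)$ and $\lambda$ is itself a root.

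It follows that the divisor in Theorem \ref{thm:converse} consists of mirrors. If $S$ has no summand of rank one, then the terms $m(2\mu,4n)$ vanish. So the theorem implies Theorem \ref{thm:criterion}(b). It also follows that the integers $c(\mu,n):=m(\mu,n)-2m(2\mu,4n)$, almost all of which vanish, satisfy
\begin{equation}\label{eq:c}
\sum_{j\geq1}j\,c(j\mu,j^2n)=m(\mu,n),\qquad\sum_{j\geq1}c(j\mu,j^2n)=m(\mu,n)-m(2\mu,4n).
\end{equation}

\subsection{The Weyl function as a theta lift}
We realize $\HH^q$ as $\{v\in\CC:(v,v)=-1\}$. Let $\Delta\geq0$ be its Laplacian, and let $g(v,w)>0$ be the kernel of $(\Delta+q)^{-1}$. Let $F_{\mu,n}$ be the harmonic Maass--Poincar\'e series of weight $\kappa$ for the Weil representation of $S(-1)$ with principal part $\mathbf e(-n\tau)(\mathfrak e_\mu+\mathfrak e_{-\mu})$ \cite[Section 1.3]{Bru02}. We denote the regularized Siegel theta lift by $\Psi$. The case $s=2$ of \cite[Propositions 5.5 and 5.8, Theorem 5.9]{AFHI26} states that, for $v$ outside the hypersurfaces involved,
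\begin{equation}\label{eq:trace}
\sum_{\substack{Y\in S+\mu\\Q(Y)=n}}\int_{Y^\perp}g(v,w)\,d\sigma(w)=\frac1{16\pi\sqrt n}\,\Psi(F_{\mu,n},v).
\end{equation}
Here $d\sigma$ is the hyperbolic measure on $Y^\perp$. Put
\[
f:=\frac12\sum_{\mu,n}c(\mu,n)F_{\mu,n}.
\]

\begin{proposition}\label{prop:lift}
Outside the mirrors, we have $\Phi=\frac{\sqrt2}{16\pi}\Psi(f,\cdot)$ on $\HH^q$.
\end{proposition}

\begin{proof}
Linear forms are annihilated by $\Delta+q$. So \eqref{eq:local} and \eqref{eq:c} give, as distributions,
\[
(\Delta+q)\Phi=\frac12\sum_{\lambda}m(\lambda)\sqrt{2Q(\lambda)}\ \sigma_{\lambda^\perp}=\frac12\sum_{\mu,n}c(\mu,n)\sqrt{2n}\sum_{\substack{Y\in S+\mu\\Q(Y)=n}}\sigma_{Y^\perp}.
\]
Let $G$ be the potential of this positive measure with respect to $g$. By \eqref{eq:trace} it suffices to show that $\Phi=G$.

The potential of a compactly supported part of the measure tends to $0$ at infinity. Since $\Phi>0$, it is at most $\Phi$ by the maximum principle. Hence $h=\Phi-G$ is an invariant solution of $(\Delta+q)h=0$ with $0\leq h\leq\Phi$. By Lemma \ref{lem:basic}, $\Phi$ is bounded by a linear form. So it is $O(y)$ on a Siegel set at any cusp, where $y$ is the height at that cusp. The volume element is $y^{-q}dx\,dy$ and $q\geq4$, so $h$ is square integrable on $\OO^+(S)\backslash\HH^q$. Since $\Delta$ is nonnegative and essentially self-adjoint, $h=0$.
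\end{proof}

By \cite{BF04}, the non-holomorphic part of $f$ has the form
\[
\sum_{\mu}\sum_{n>0}a^-(\mu,n)\,\Gamma(1-\kappa,4\pi n\operatorname{Im}\tau)\,\mathbf e(-n\tau)\,\mathfrak e_\mu .
\]
Moreover, $\xi_\kappa f$ is a cusp form for the Weil representation of $S$, and its coefficient of index $(\mu,n)$ is a nonzero multiple of $\overline{a^-(\mu,n)}$.

\begin{corollary}\label{cor:vanishing}
For every splitting $S=U_1\oplus L_1$ with $U_1\simeq U$, and every nonzero $\eta\in L_1'$, we have $a^-(\eta+S,Q(\eta))=0$.
\end{corollary}

\begin{proof}
We use the coordinates $(x,y)$ given by the splitting. By \cite[Theorem 2.15]{Bru02}, for large $y$ the coefficient of $\mathbf e((\eta,x))$ in $\Psi(f,\cdot)$ is a constant multiple of $1/y$ plus
\[
2y\sum_{\substack{j\geq1\\\eta/j\in L_1'}}a^-\big(\eta/j,Q(\eta/j)\big)\int_0^\infty\Gamma\big(1-\kappa,4\pi Q(\eta/j)t\big)\exp\Big(-\frac{\pi j^2y^2}t\Big)\frac{dt}{t^2}.
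\]
The integrals are positive and decay exponentially in $y$. By Proposition \ref{prop:finite}, on $\HH^q$ we have $\sqrt2\,\Phi=\omega(x)/y+Cy$ for $y>1$. So the displayed sum vanishes. The claim follows by induction on the largest $j$ with $\eta/j\in L_1'$.
\end{proof}

\subsection{Vanishing of the non-holomorphic part}
Not every index $(\mu,n)$ need be of the form in Corollary \ref{cor:vanishing}. We deal with this by a local version of the newform argument of Bruinier \cite{Bru14}.

\begin{lemma}\label{lem:localrep}
Let $\mathcal W\neq0$ be a space of functions on $D_p=L_p'/L_p$ that is stable under the Fourier transform and under multiplication by $\mathbf e(Q)$. Then there are an even lattice $M\supset L_p$ and $\eta\in M'$ with the following properties. All $w\in\mathcal W$ are constant on $\eta+M$, some $w\in\mathcal W$ is nonzero there, and $Q(\eta+M)=Q(\eta)+\Z_p$.
\end{lemma}

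\begin{proof}
Let $H\subset D_p$ be an isotropic subgroup such that all $w\in\mathcal W$ are $H$-invariant. Since $\mathbf e(Q)w$ is also invariant, each $w$ is supported on $H^\perp$. So $\mathcal W$ is a stable space for the overlattice defined by $H$, which is again unscaled. Taking $H$ maximal and passing to this overlattice, we may assume that only $H=0$ has this property. We then show that $M=L_p$ works. If $D_p=0$, then $L_p$ is unimodular of rank at least $3$, so it splits off $U$ and we are done. Assume that $D_p\neq0$.

Call $\mu\in D_p$ \emph{exceptional} if $(\mu,y)+pQ(y)\in\Z_p$ for all $y\in D_p$ with $py=0$. Suppose that $\mathcal W$ is supported on exceptional elements. Every $w\in\mathcal W$ is the Fourier transform of an element of $\mathcal W$, so $w(\mu+y)=\mathbf e(pQ(y))w(\mu)$ for these $y$. Applying this also to $\mathbf e(Q)w$, we find $(\mu,y)+Q(y)\in\Z_p$ for $\mu$ in the support of $w$. Subtracting gives $(p-1)Q(y)\in\Z_p$. So the $p$-torsion of $D_p$ is isotropic and leaves all $w$ invariant, contrary to our assumption.

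Hence some $w\in\mathcal W$ is nonzero at a class $\eta+L_p$ that is not exceptional. There is then $x=py\in L_p$, with $y\in L_p'$, such that $(\eta,x)+Q(x)$ is a unit.

If $p$ is odd, then $p\mid Q(x)$. By Hensel's lemma, $Q(\eta+tx)$ takes every value in $Q(\eta)+\Z_p$.

If $p=2$, then $L_2$ has an even unimodular binary summand $B$, and we may choose $\eta$ and $y$ orthogonal to $B$. For $n\in Q(\eta)+\Z_2$, one of $n-Q(\eta)$ and $n-Q(\eta+x)$ is a unit, and $B$ represents every unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
We claim that the cusp form $k:=\xi_\kappa f$ is zero. Suppose not, and let $p_1,\dots,p_t$ be the primes dividing $|D|$. Up to scalars, the Weil representation is the tensor product of its local factors, and these have coprime levels. By the Chinese remainder theorem, the span of the values $k(\tau)$ is stable under each local factor separately.

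We choose cosets $\eta_i+M_i$ one after another. The $i$-th is given by Lemma \ref{lem:localrep}, applied to the span of the functions
\[
\nu\mapsto k_{(\eta_1,\dots,\eta_{i-1},\nu,\nu_{i+1},\dots,\nu_t)}(\tau)
\]
on $D_{p_i}$, for all $\nu_{i+1},\dots,\nu_t$ and all $\tau$. This span is stable, and it is nonzero by the previous choice. In the end the component $k_{(\eta_1,\dots,\eta_t)}$ is nonzero, and it does not change when the $\eta_i$ move within their cosets. Choose $n>0$ for which its $n$-th Fourier coefficient is nonzero, and move the $\eta_i$ so that $Q(\eta_i)=n$. At all other primes, $L_p$ splits off $U$. We have found an index $(\mu,n)$ with $a^-(\mu,n)\neq0$ such that, for every $p$, some $\eta_p\in\mu+L_p$ has $Q(\eta_p)=n$.

By the Hasse--Minkowski theorem there is $\eta\in L\otimes\Q$ with $Q(\eta)=n$, and we may take $\eta_p=\eta$ for almost all $p$. By Witt's theorem there are isometries $h_p$ of $L\otimes\Q_p$, almost all trivial, with $h_p\eta_p=\eta$. Let $L_1$ be the lattice with localizations $h_pL_p$. Then $\eta\in L_1'$. By Nikulin's theorem there is an isometry $U\oplus L_1\to S$ that induces $(h_p^{-1})_p$ on the discriminant groups. It maps $\eta$ into the class $\mu$, which contradicts Corollary \ref{cor:vanishing}.

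So $f$ is weakly holomorphic, with integral principal part $\sum c(\mu,n)\mathbf e(-n\tau)\mathfrak e_\mu$. Its weight is negative, so all its coefficients are rational by \cite{McG03}. For a suitable $N$, we can therefore apply \cite[Theorem 13.3]{Bor98} to $Nf$. This gives a meromorphic modular form on $U\oplus S$ whose order along $\lambda^\perp$, for $\lambda$ primitive of type $(\mu,n)$, is $N\sum_{j}c(j\mu,j^2n)$. The second identity in \eqref{eq:c} completes the proof.
\end{proof}

\end{document}
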